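# A short proof of the Hampton–Santoprete theorem on seven-body central configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hampton and Santoprete found a one-parameter family of seven-body central configurations in which an equilateral triangle lies inside a regular tetrahedron. Using Gröbner bases and interval arithmetic, they showed that each value of the parameter gives only one configuration. We prove both existence and uniqueness by hand. In barycentric coordinates the shape is the zero of an increasing function of one variable, and the masses are given by explicit formulas.

**Keywords:** central configurations, stacked configurations, $n$-body problem, barycentric coordinates.

**Mathematics Subject Classification:** 70F10, 70F15.

## 1 Introduction

Let $n$ bodies with masses $m_i>0$ occupy distinct points $q_i$ of a Euclidean space. Write $r_{ik}=\|q_i-q_k\|$ and $R_{ik}=r_{ik}^{-3}$, and let $q_G$ be the center of mass. The configuration is *central* if, for some real $\lambda$,

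$$\sum_{k\ne i}m_kR_{ik}(q_i-q_k)=\lambda(q_i-q_G),\qquad i=1,\dots,n.\tag{1}$$

Such configurations generate the self-similar motions of the Newtonian $n$-body problem and describe the limiting shapes of total collisions (Wintner 1941; Saari 1980).

A central configuration is *stacked* if a proper subset of at least three of its bodies is also central. Hampton (2005) gave planar five-body examples. Hampton and Santoprete (2007) then constructed a spatial analogue, with three bodies inside a regular tetrahedron. Other seven-body families were studied by Mello and Fernandes (2013), Su and An (2013) and Oliveira (2015). Yu and Zhu (2018) classified the stacked configurations obtained by adding a single body.

The proof of Hampton and Santoprete is the only one we know for their family. It reduces 105 Laura–Andoyer equations by means of identities between volumes, under a Cayley–Menger constraint. For uniqueness it uses two Gröbner basis computations, which produce polynomials of degrees 404 and 466, followed by interval arithmetic.

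Here we prove both of their theorems without any machine computation and without quoting earlier results. We keep their overall plan, which is to isolate one equation for the shape, solve it at fixed $r_{15}$ by the intermediate value theorem, and check that the masses are positive. There are two simplifications. First, barycentric coordinates turn (1) directly into four scalar equations in triangular form. Second, after division by a positive factor, the shape equation has a derivative whose three terms all have the same evident sign. Uniqueness then takes a few lines, and we need not assume that the triangle lies inside the tetrahedron. We also prove an inequality (Lemma 2) that the original paper asserts without proof as one entry of a sign pattern.

## 2 Central Configurations in Barycentric Coordinates

Put $\lambda=(1+\nu)\sum_k m_k$. Then (1) takes the standard form (see for instance Albouy 2003)

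$$F_i:=\sum_{k\ne i}m_k(R_{ik}-1-\nu)(q_k-q_i)=0,\qquad i=1,\dots,n.\tag{2}$$

For any configuration and any $\nu$ we have $\sum_i m_iF_i=0$, because the terms cancel in pairs.

Suppose that $q_1,\dots,q_4\in\mathbb R^3$ form a regular tetrahedron of side 1. Identify $\mathbb R^3$ isometrically with the hyperplane $p_1+p_2+p_3+p_4=1$ in $\mathbb R^4$, equipped with the norm $\|p\|^2=\frac12\sum p_j^2$, so that $q_1,\dots,q_4$ become the standard basis vectors. The $p_j$ are the classical barycentric coordinates; see Leandro (2026) for their general use with central configurations. Expanding the squares gives

$$\|p-q_i\|^2-\|p-q_j\|^2=p_j-p_i,\qquad 1\le i,j\le4.\tag{3}$$

In particular, a point is determined by its distances to the four vertices. The four coordinates of each vector $F_i$ sum to zero.

## 3 The Stacked Family in $\mathbb R^3$

We consider seven bodies whose distances satisfy

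$$\begin{gathered}
r_{12}=r_{13}=r_{23}=r_{14}=r_{24}=r_{34}=1,\\
r_{15}=r_{26}=r_{37},\qquad r_{45}=r_{46}=r_{47},\qquad r_{56}=r_{67}=r_{57},\\
r_{16}=r_{17}=r_{25}=r_{27}=r_{35}=r_{36}.
\end{gathered}\tag{4}$$

**Theorem 1** (Hampton and Santoprete). *Let $0<r<\sqrt6/4$. There is a spatial central configuration of seven bodies, with positive masses $m_1=m_2=m_3$, $m_4$, $m_5=m_6=m_7$, which satisfies (4) and $1>r_{16}>r_{45}>r_{15}=r$.*

By (3), the configurations satisfying (4) are, up to isometry, exactly those with

$$q_5=(x,y,y,z),\quad q_6=(y,x,y,z),\quad q_7=(y,y,x,z),\qquad x+2y+z=1.$$

They have $r_{56}=|x-y|$. Put $t=y+z$, so that $x+y=1-t$, and put $u=r_{15}^2$, $v=r_{45}^2$, $w=r_{16}^2$. Then

$$\begin{gathered}
u=t^2+2y^2,\qquad v=(1-t)^2+2y^2,\\
v-u=x-z=1-2t,\qquad w-u=x-y=1-t-2y.
\end{gathered}\tag{5}$$

We abbreviate

$$A=R_{15}-1,\qquad B=R_{45}-1,\qquad C=R_{16}-1,\qquad D=R_{56}-1.$$

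**Definition.** Let $\Omega$ be the set of these configurations with $0<r_{15}<\sqrt6/4$ and $1>r_{16}>r_{45}>r_{15}$. Let $\Omega_0\subset\Omega$ be the subset on which

$$(x+2y)B=yA+(x+y)C.\tag{6}$$

On $\Omega$ we have $A>B>C>0$, and (5) gives $x>z>y$ and $t<1/2$. Also $x+2y=1-z>0$, since $z^2\le 2u<1$. Equation (6) can be written as $y(A-B)=(1-t)(B-C)$, so

$$x>z>y>0\quad\text{on }\Omega_0.\tag{7}$$

Thus on $\Omega_0$ the bodies 5, 6, 7 lie in the interior of the tetrahedron.

**Lemma 1.** *A configuration in $\Omega$, with masses $m_1=m_2=m_3$, $m_4$ and $m_5=m_6=m_7=1$, satisfies (2) if and only if it lies in $\Omega_0$ and*

$$m_1(yA-xC)=(x-y)(x+2y)(D-B),\tag{8}$$

$$\nu\,(m_1+x+2y)=(x+2y)B,\tag{9}$$

$$\nu\, m_4=z(A+2C-3\nu).\tag{10}$$

*Proof.* Permuting the first three coordinates preserves the configuration and its masses. So it suffices to consider $F_1$, $F_4$ and $F_5$, and these have the form

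$$F_1=(-2a-b,\,a,\,a,\,b),\qquad F_4=(c,\,c,\,c,\,-3c),\qquad F_5=(f,\,g,\,g,\,h).$$

From (2) we read off

$$\begin{aligned}
a&=y(A-\nu)+(x+y)(C-\nu)-\nu m_1,\\
b&=z(A+2C-3\nu)-\nu m_4,\\
c&=(x+2y)(B-\nu)-\nu m_1,\\
xg-yf&=m_1\bigl[x(C-\nu)-y(A-\nu)\bigr]+(x-y)(x+2y)(D-\nu).
\end{aligned}$$

The last line comes from applying to $F_5$ the linear form $xp_2-yp_1$, which vanishes at $q_3,q_4,q_5$.

Equations (6), (8), (9) and (10) say, respectively, that $a=c$, $\;xg-yf=(x-y)c$, $\;c=0$ and $b=0$. They are therefore necessary.

Conversely, they give $F_1=\dots=F_4=0$ and $xg-yf=0$. The fourth coordinate of the identity $\sum m_iF_i=0$ then reads $3h=0$. Hence $f=-2g$ and $(x+2y)g=xg-yf=0$, so $F_5=0$. $\square$

The sign of $m_1$ depends on the following inequality.

**Lemma 2.** *On $\Omega_0$ we have $yA>xC$.*

*Proof.* The function $\sigma^{3/2}$ is convex, so $(\sigma^{3/2}-1)/(\sigma-1)$ is nondecreasing for $\sigma>1$. Hence, for $0<s<w<1$,

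$$\frac{s^{-3/2}-1}{w^{-3/2}-1}\ \ge\ \frac{s^{-1}-1}{w^{-1}-1}\ =\ 1+\frac{w-s}{s(1-w)}.\tag{11}$$

Recall that $u$ and $t$ are both less than $1/2$.

If $2y\ge u$, then (5) gives

$$y-u(1-w)=(\tfrac12-u)(2y-u)+u(\tfrac12-t)>0.$$

So (11) with $s=u$ gives $A/C>1+(x-y)/y=x/y$, as required.

If $2y<u$, then (5) gives $w>1-t$, and therefore

$$(w-v)-v(1-w)>(1-t)(1+v)-2v=(1-t)u-4y^2>u(1-t-u)>0.$$

So (11) with $s=v$ gives $B>2C$, and (6) yields $yA>(x+3y)C>xC$. $\square$

**Lemma 3.** *On $\Omega_0$, equations (8)–(10) have exactly one solution $(m_1,\nu,m_4)$, and it has $m_1>0$ and $m_4>0$.*

*Proof.* By (5) and (7) we have $r_{45}>x+y>r_{56}$, so $D>B$. By Lemma 2, equation (8) determines $m_1>0$. Next (9) determines $\nu$, with $0<\nu<B$. Finally (10) determines $m_4$. It is positive because $z>0$ and, by (6),

$$A+2C-3\nu>A+2C-3B=\frac{(x-y)(A-C)}{x+2y}>0.\qquad\square$$

*Proof of Theorem 1.* By Lemmas 1 and 3, it is enough to find a point of $\Omega_0$ with $r_{15}=r$. Consider the arc $\Gamma$ defined by $r_{15}=r$ and $0\le y\le z$. It is parametrized by $y$:

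$$t=\sqrt{r^2-2y^2},\qquad 0\le y\le r/\sqrt6.$$

Let a prime denote $d/dy$ along $\Gamma$. Since $2y\le t$,

$$-1\le t'=-2y/t\le0.\tag{12}$$

Thus $x-y=1-t-2y$ decreases from $1-r$ to $1-4r/\sqrt6$, which is positive. By (5) we get $r^2<w\le r^2+1-r<1$, so $A>C>0$ on all of $\Gamma$.

On $\Gamma$, equation (6) is equivalent to the vanishing of the smooth function

$$G=\kappa A+(1-\kappa)C-B,\qquad\text{where }\ \kappa=\frac{y}{x+2y}\in[0,\tfrac13).$$

At $y=0$ we have $w-v=z-y=r>0$, so $G=C-B<0$. At the other end $z=y$, so $B=C$ and $G=\kappa(A-C)>0$. Hence $G$ vanishes at an interior point of $\Gamma$. At that point $B=\kappa A+(1-\kappa)C$ lies strictly between $A$ and $C$. So $1>r_{16}>r_{45}>r_{15}$, and the point belongs to $\Omega_0$. $\square$

The same function gives uniqueness.

**Theorem 2** (Hampton and Santoprete). *For each $r\in(0,\sqrt6/4)$, the configuration of Theorem 1 is unique up to isometry, and its masses are unique up to a common factor.*

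*Proof.* Scale the masses so that $m_5=1$. By Lemma 1 the configuration lies in $\Omega_0$, so by (7) it is a zero of $G$ on $\Gamma$. Along $\Gamma$ the quantity $A$ is constant, and (5) and (12) give

$$x'=-t'-1\le0,\qquad v'=-2t'\ge0,\qquad w'=-t'-2<0.$$

Therefore $\kappa'=(x-yx')/(x+2y)^2>0$, $\;B'\le0$ and $C'>0$. It follows that

$$G'=\kappa'(A-C)+(1-\kappa)C'-B'>0.$$

So $G$ has only one zero on $\Gamma$, and Lemma 3 determines the masses. $\square$

**Remark 1.** The equalities between the masses need not be assumed in Theorem 2. For arbitrary masses, the last two coordinates of $F_1-F_2$ form the vector $(m_5-m_6)(A-C)\,(y,z)$, and those of $F_5-F_6$ form $(m_2-m_1)(A-C)\,(y,z)$. On $\Omega$ we have $A\ne C$ and $y\ne z$, so (2) forces $m_5=m_6$ and $m_1=m_2$. In the same way it forces $m_6=m_7$ and $m_2=m_3$.

**Remark 2.** The function $H$ that Hampton and Santoprete differentiate is a constant multiple of $(x-y)(x+2y)\,G$. Removing the factor $(x-y)(x+2y)$ is what makes the sign of the derivative visible. Equation (8) corresponds to the last row of their linear system for the masses.

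**Remark 3.** The Newtonian exponent was used only through the monotonicity and convexity of $\sigma^{3/2}$. Both theorems therefore hold, with the same proofs, for $R_{ik}=r_{ik}^{-\alpha}$ with any real $\alpha\ge2$.
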